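# A short proof of the invariance principle for multitype Galton–Watson forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miermont proved that the height process of a critical, irreducible multitype Galton–Watson forest with finite variance converges to reflected Brownian motion. We give a proof of about two pages. Its main step applies the maximal inequality to one nonnegative supermartingale, a sum over the depth-first stack. The proof does not use the one-type theorem, which it contains as a special case. We then derive Miermont's spatial and conditioned theorems under weaker moment assumptions.

## 1. Introduction

### 1.1 The theorem

There are $K$ types. Independently of the others, an individual of type $i$ has an ordered list of children, whose types form a random word of law $\zeta^{(i)}$. Write $\tau(u)$ for the type of a vertex $u$ and $|u|$ for its height, roots having height $0$. For $g\in\mathbb R^K$ put $g(u)=g_{\tau(u)}$.

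The symbol $E_i\sum_v$ denotes the expectation of a sum over the children $v$ of an individual of type $i$. The mean matrix is thus given by $(Mg)_i=E_i\sum_v g(v)$. We assume throughout:

**(H)** $M$ is irreducible with spectral radius $1$. For every type, the number of children has finite variance. For some type, it is not almost surely equal to $1$.

It is classical that the trees are then finite. Let $a,b$ be the positive vectors with $aM=a$, $Mb=b$ and $a\cdot\mathbf 1=a\cdot b=1$. Summing over ordered pairs of distinct children, set
$$Q_i=E_i\sum_{v\ne v'}b(v)b(v'),\qquad \sigma^2=a\cdot Q .$$
We have $\sigma>0$. Otherwise everybody would have at most one child, and $aM\mathbf 1=1$ would force exactly one.

Take independent trees with arbitrary root types $x_1,x_2,\dots$, and list their vertices $u_0,u_1,\dots$ in depth-first order. Let $\Upsilon_k$ be the index of the tree containing $u_k$, and put
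$$H_k=|u_k|,\qquad L_k=\sum_{m\le\Upsilon_k}b_{x_m},\qquad \Lambda_i(k)=\#\{0\le l\le k:\tau(u_l)=i\}.$$
The arrow $\Rightarrow$ denotes convergence in law in Skorokhod space as $n\to\infty$.

**Theorem 1** (Miermont [14, Theorem 1]). *Let $B$ be a standard Brownian motion and $\ell$ its local time at $0$, normalised as an occupation density. Under (H),*
$$n^{-1/2}\big(H_{\lfloor nt\rfloor},\,L_{\lfloor nt\rfloor}\big)_{t\ge0}\ \Rightarrow\ \Big(\frac2\sigma|B_t|,\ \sigma\ell_t\Big)_{t\ge0},$$
*and $\max_{k\le n}|\Lambda_i(k)-a_ik|=O_P(\sqrt n)$ for every type $i$.*

The first coordinate is part (i) of Miermont's theorem. If all roots have type $i$, then $L_k=b_i\Upsilon_k$, which gives his part (ii). The last assertion implies his part (iii).

### 1.2 Previous proofs

The case $K=1$ goes back to Aldous [2] and Duquesne and Le Gall [7]. Its standard proof [12] compares the height process with the Łukasiewicz walk by time reversal and ladder variables, and then needs a further argument to make the comparison uniform. See also [13].

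Miermont [14] reduces to $K=1$ by deleting the types one at a time. He controls the distortion with a spine decomposition, moderate deviations for Markov chains and tail bounds on heights. Berzunza [3] extends this approach to infinite variance.

The most direct earlier proof that I know is that of de Raphélis [17]. It avoids the induction on types and allows countably many types. It still uses a reduction to an auxiliary forest, changes of measure and the one-type theorem.

For branching processes in continuous time, Powell [16] and Horton and Powell [9] use a depth-first martingale weighted by the principal eigenfunction. Their arguments also draw on spine decompositions and on Kolmogorov and Yaglom asymptotics.

### 1.3 What is new

Section 2 is a complete proof of Theorem 1. It uses no reduction of types, spine decomposition, time reversal, survival estimate or earlier limit theorem for trees. Periodic matrices and mixed root types need no separate treatment.

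The martingale $X$ below is the discrete form of Powell's. The centring by a Poisson equation is standard, as are exponential sums over branching populations [4]. The new ingredient is the proof of Proposition 2. There, one supermartingale bounds the discrepancy between the walk and the height from both sides, at all times at once, under finite variance alone.

Sections 3 and 4 are not needed for Theorem 1. They prove the other three theorems of [14], with the weaker hypotheses that Miermont expected to suffice: $4+\varepsilon$ moments for the displacements instead of $8+\varepsilon$, and finite variance for conditioned heights instead of exponential moments. For conditioned trees, Gromov–Hausdorff–Prokhorov convergence under finite variance is due to Haas and Stephenson [8]. Other conditionings are treated in [1].

## 2. Proof of Theorem 1

We use four textbook facts.

* **Perron–Frobenius** [19]. The left kernel of $I-M$ is spanned by $a$. Hence $(I-M)g=f$ has a solution whenever $a\cdot f=0$.
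* **Maximal inequalities.** A martingale satisfies $E\max_{k\le n}X_k^2\le4EX_n^2$. A nonnegative supermartingale satisfies $P(\max_k U_k>z)\le EU_0/z$.
* **Martingale invariance principle** [5, §18]. Suppose that a square-integrable martingale with $X_0=0$ satisfies Lindeberg's condition, and that its predictable quadratic variation satisfies $\langle X\rangle_{\lfloor nt\rfloor}/n\to\sigma^2t$ in probability for each $t$. Then $n^{-1/2}X_{\lfloor nt\rfloor}\Rightarrow\sigma B_t$.
* **Lévy's theorem** [18, Ch. VI]. The processes $(B_t-\min_{[0,t]}B,\,-\min_{[0,t]}B)$ and $(|B_t|,\ell_t)$ have the same law.

Put $\beta=\max_ib_i$ and $c=\sigma^2/2$. A vertex counts as its own ancestor and descendant. "Younger" means later in depth-first order, and roots have no siblings.

### The stack

The *stack* $\mathcal A_k$ consists of $u_k$ and the younger siblings of all its ancestors. It evolves by one rule: **replace $u_k$ by its children, and if nothing is left, insert the next root.**

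Let $\mathcal F_k$ be generated by the offspring words of $u_0,\dots,u_{k-1}$. It determines $\mathcal A_k$ and the types of its elements. Given $\mathcal F_k$, the offspring word of $u_k$ has law $\zeta^{(\tau(u_k))}$.

Let $r(v)$ be the sum of $b$ over the younger siblings of $v$. Let $R(u)$ be the sum of $r(v)$ over the ancestors $v$ of $u$. For $w\in\mathcal A_k$, the stack elements after $w$ are exactly the younger siblings of the ancestors of $w$. Therefore
$$R(w)=\sum_{w'\in\mathcal A_k,\ w'\text{ after }w}b(w')\qquad(w\in\mathcal A_k).\tag{1}$$

### Step 1. The frequencies of the types

For $g\in\mathbb R^K$ let
$$X^g_k=\sum_{l<k}\Big(\sum_{v\text{ child of }u_l}g(v)-(Mg)(u_l)\Big).$$
This is a martingale whose increments have bounded variance, so $\max_{k\le n}|X_k^g|=O_P(\sqrt n)$. The stack rule gives
$$\sum_{w\in\mathcal A_k}g(w)=\sum_{m\le\Upsilon_k}g_{x_m}+X_k^g-\sum_{l<k}\big((I-M)g\big)(u_l).\tag{2}$$

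Write $X=X^b$ and $\underline X_k=\min_{l\le k}X_l$. For $g=b$, (1) and (2) give
$$R(u_k)+b(u_k)=L_k+X_k.$$
Hence $X_l\ge-L_l\ge-L_k$ for all $l\le k$. If $u_l$ is the root of the tree containing $u_k$, then $X_l=-L_k+b(u_l)$. It follows that
$$0\le L_k+\underline X_k\le\beta,\qquad \big|R(u_k)-(X_k-\underline X_k)\big|\le\beta.\tag{3}$$

So $L_n$ and $\max_{k\le n}R(u_k)$ are $O_P(\sqrt n)$. Since $b$ is positive, so are $\Upsilon_n$ and $\max_{k\le n}\#\mathcal A_k$. Thus, for every $g$, the last sum in (2) is $O_P(\sqrt n)$, uniformly in $k\le n$. Choosing $g$ with $(I-M)g=\mathbf 1_{\{i\}}-a_i\mathbf 1$, we get
$$\max_{k\le n}|\Lambda_i(k)-a_ik|=O_P(\sqrt n).\tag{4}$$

### Step 2. The Brownian motion

When $\tau(u_k)=i$, the conditional variance of $X_{k+1}-X_k$ is
$$V_i=Q_i+(Mb^2)_i-b_i^2,$$
where $b^2$ is the coordinatewise square. Since $aM=a$, we have $a\cdot V=\sigma^2$. So (4) gives $\langle X\rangle_{\lfloor nt\rfloor}/n\to\sigma^2t$ in probability. Lindeberg's condition holds because the conditional law of each increment is one of $K$ fixed square-integrable laws. The martingale invariance principle, (3) and Lévy's theorem now give
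$$n^{-1/2}\big(R(u_{\lfloor nt\rfloor}),\,L_{\lfloor nt\rfloor}\big)_{t\ge0}\Rightarrow\big(\sigma|B_t|,\ \sigma\ell_t\big)_{t\ge0}.\tag{5}$$

### Step 3. The height

**Proposition 2.** $\displaystyle\max_{k\le n}|R(u_k)-cH_k|=o_P(\sqrt n)$.

The idea is as follows. A large negative discrepancy is detected by an exponential sum, which costs no moments because $r\ge0$. A large positive discrepancy is shared by many vertices of the stack, so it is detected by a linear sum. We add the two sums.

*Proof.* We have $E_i\sum_vb(v)r(v)=Q_i/2$ and $a\cdot(Q/2-cb)=0$. Solve $(I-M)g=Q/2-cb$ and put $h_i=g_i/b_i$. For a vertex $v$ with parent $u$, let
$$\xi(v)=r(v)-c+h(v)-h(u).$$
Then $\xi$ is bounded below, $E_i\sum_v b(v)|\xi(v)|<\infty$, and
$$E_i\sum_vb(v)\xi(v)=Q_i/2-cb_i+(Mg)_i-g_i=0.\tag{6}$$

Fix $\varepsilon\in(0,c)$. The function $\lambda\mapsto E_i\sum_vb(v)e^{-\lambda(\xi(v)+\varepsilon)}$ equals $b_i$ at $0$. By (6) and dominated convergence, its right derivative there is $-\varepsilon b_i$. So we can fix $\lambda>0$ with
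$$E_i\sum_vb(v)e^{-\lambda(\xi(v)+\varepsilon)}\le b_i\quad\text{for all }i.\tag{7}$$

Let $D(u)$ be the sum of $\xi(v)+\varepsilon$ over the non-root ancestors $v$ of $u$. Explicitly,
$$D(u)=R(u)-(c-\varepsilon)|u|+h(u)-h(\text{root of }u).\tag{8}$$
Define
$$\Phi(y)=y+\frac{e^{-\lambda y}-1}{\lambda},\qquad Z_k=\sum_{w\in\mathcal A_k}b(w)\,\Phi(D(w)).$$
We have $\Phi\ge0$ and $\Phi(0)=0$. In particular $Z_0=0$, and inserting a root does not change $Z$. By (6) and (7), for every real $y$,
$$E_i\sum_vb(v)\,\Phi(y+\xi(v)+\varepsilon)\le b_i\Phi(y)+\varepsilon b_i .$$
The stack rule therefore gives $E[Z_{k+1}\mid\mathcal F_k]\le Z_k+\varepsilon\beta$. So $\big(Z_k+\varepsilon\beta(n-k)\big)_{k\le n}$ is a nonnegative supermartingale, and
$$P\Big(\max_{k\le n}Z_k>\sqrt\varepsilon\,n\Big)\le\beta\sqrt\varepsilon.\tag{9}$$

Now suppose that $Z_k\le\sqrt\varepsilon\,n$, with $n\ge2$. We bound $D(u_k)$ deterministically. Constants $C_\varepsilon$ depend only on $\varepsilon$ and the offspring laws.

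*Lower bound.* We have $b(u_k)\Phi(D(u_k))\le Z_k$, and $\Phi$ grows exponentially at $-\infty$. Hence $D(u_k)\ge-C_\varepsilon\log n$.

*Upper bound.* List the stack in order as $w_0=u_k,w_1,\dots,w_m$, and put
$$t_l=\sum_{l'<l}b(w_{l'}),\qquad d=D(u_k)-\beta-2\|h\|_\infty-1/\lambda.$$
By (1), $R(w_l)\ge R(u_k)-t_l-\beta$. Also $w_l$ has the same root as $u_k$, and $|w_l|\le|u_k|$. So (8) gives
$$D(w_l)\ge D(u_k)-t_l-\beta-2\|h\|_\infty .$$
As $\Phi(y)\ge(y-1/\lambda)^+$, this yields $\Phi(D(w_l))\ge(d-t_l)^+$. Moreover $d\le R(u_k)\le t_{m+1}$, by (8) and (1). Therefore
$$Z_k\ge\sum_{l=0}^m(t_{l+1}-t_l)(d-t_l)^+\ge\int_0^{t_{m+1}}(d-t)^+\,dt=\tfrac12(d^+)^2 .$$
Hence $D(u_k)\le\sqrt2\,\varepsilon^{1/4}\sqrt n+C_\varepsilon$.

Combining the two bounds with (8) and (9), we have for all large $n$
$$P\Big(\max_{k\le n}\big|R(u_k)-(c-\varepsilon)H_k\big|>2\varepsilon^{1/4}\sqrt n\Big)\le\beta\sqrt\varepsilon .$$
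Finally,
$$R(u_k)-cH_k=\frac{c}{c-\varepsilon}\big(R(u_k)-(c-\varepsilon)H_k\big)-\frac{\varepsilon}{c-\varepsilon}R(u_k),$$
and $\max_{k\le n}R(u_k)=O_P(\sqrt n)$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

Since $\sigma/c=2/\sigma$, Proposition 2, (4) and (5) prove Theorem 1. ∎

## 3. Spatial forests

Suppose that a vertex of type $i$ has offspring word $\mathbf w$. Give its children real displacements $(Y_v)$ with a centred joint law $\nu_{i,\mathbf w}$. Different families receive independent displacements, given the forest $F$. Let $S_k$ be the sum of $Y_v$ over the non-root ancestors of $u_k$. We assume:

**(S)** The numbers of children have moments of all orders. For some $p>4$, the moment $\int|y|^p\,d\nu_{i,\mathbf w}$ is bounded by a polynomial in the length of $\mathbf w$.

An *edge function* is a function $f(v)$ of a non-root vertex that depends only on its rank among its siblings and on the type and offspring word of its parent. Put
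$$\bar f=\sum_ia_iE_i\sum_vb(v)f(v).$$
For example $\bar r=c$, and $\bar f=a_jb_j$ for $f=\mathbf 1_{\{\tau=j\}}$. We shall use the edge functions
$$\chi(v)=E[Y_v^2\mid F],\qquad\mu(v)=1+E[|Y_v|^p\mid F],$$
and we set $\Sigma^2=\bar\chi$.

Let $\mathcal H$ be a multiple of reflected Brownian motion or of the Brownian excursion. Write $G^{\mathcal H}$ for the head of the Brownian snake driven by $\mathcal H$ [11]. Given $\mathcal H$, it is a continuous centred Gaussian process with covariance $\min_{[s,t]}\mathcal H$.

**Theorem 3** (extends [14, Theorem 3]). *Under (H) and (S), jointly with Theorem 1,*
$$\big(n^{-1/4}S_{\lfloor nt\rfloor}\big)_{t\ge0}\Rightarrow\Sigma\,G^{\mathcal H},\qquad\mathcal H=\tfrac2\sigma|B|.$$

We follow the usual scheme of a conditional central limit theorem and Kolmogorov's criterion [10, 14]. The following lemma supplies the estimates on ancestral lines.

If $u$ is an ancestor of $v$, the *segment* $\pi=(u,v]$ is the path from $u$ to $v$ with $u$ removed. Write $|\pi|$ for its length and $f(\pi)=\sum_{w\in\pi}f(w)$. Let $\Pi_n$ be the set of segments within $\{u_0,\dots,u_n\}$. "With high probability" means with probability tending to $1$.

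**Lemma 4.** *Let $f$ be an edge function. Suppose that $f$ is bounded, or that (S) holds and $|f|$ is bounded by a polynomial in the family size. For any $\varepsilon,\gamma>0$, with high probability*
$$\big|f(\pi)-\bar f\,|\pi|\big|\le\varepsilon|\pi|+n^\gamma\quad\text{for all }\pi\in\Pi_n.$$

*Proof.* As in Step 3, choose $h$ such that $\xi(v)=f(v)-\bar f+h(v)-h(\text{parent of }v)$ satisfies $E_i\sum_vb(v)\xi(v)=0$. Put $\lambda=n^{-\gamma/2}$ and $\xi_n=\min(\xi,1/\lambda)-\varepsilon$. By dominated convergence,
$$\lambda^{-1}E_i\sum_vb(v)\big(e^{\lambda\xi_n(v)}-1\big)\to-\varepsilon b_i .$$
So for large $n$ and each $k$, the process
$$\sum_{w\in\mathcal A_l,\ w\text{ descendant of }u_k}b(w)\,e^{\lambda\xi_n((u_k,w])},\qquad l\ge k,$$
is a nonnegative supermartingale started at $b(u_k)$. It exceeds $n^2$ with probability at most $\beta/n^2$. By a union bound over $k\le n$, with high probability
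$$\xi_n(\pi)\le\lambda^{-1}\log(n^2/\min_i b_i)=o(n^\gamma)\quad\text{for all }\pi\in\Pi_n.$$

With high probability the truncation at $1/\lambda$ affects none of $u_0,\dots,u_n$. This is clear for bounded $f$. Under (S), for any $\delta>0$, a union bound shows that with high probability none of these vertices has more than $n^\delta$ children.

This proves the upper bound. Apply it to $-f$ for the lower bound. ∎

Since $\max_{k\le n}H_k=O_P(\sqrt n)$, the lemma implies
$$\max_{\pi\in\Pi_n}\big|f(\pi)-\bar f\,|\pi|\big|=o_P(\sqrt n).\tag{10}$$
By Proposition 2, (10) also holds for $f=r$ under (H) alone.

*Proof of Theorem 3.* By scaling, it suffices to treat $t\in[0,1]$. For $k<l\le n$, let $\pi,\pi'$ be the segments leading to $u_k,u_l$ from their last common ancestor, or from their roots if they lie in different trees. Then $S_l-S_k=Y(\pi')-Y(\pi)$. Both segments start at a height within $1$ of $\min_{[k,l]}H$.

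*Finite-dimensional laws.* Given $F$, the covariance of $S_k$ and $S_l$ is the sum of $\chi$ over the common non-root ancestors, plus at most one covariance between siblings. The latter is at most $\max_{m\le n}\chi(u_m)$ in absolute value. By (10), uniformly in $k\le l\le n$,
$$\operatorname{Cov}(S_k,S_l\mid F)=\Sigma^2\min_{[k,l]}H+o_P(\sqrt n).$$
Given $F$, a vector $n^{-1/4}(S_{k_1},\dots,S_{k_m})$ is a sum of independent centred vectors, one for each family. By (10) for $\mu$, their $p$-th moments sum to $O_P(n^{1/2-p/4})=o_P(1)$. Lyapunov's central limit theorem, applied conditionally on $F$, gives convergence of the finite-dimensional laws jointly with Theorem 1.

*Tightness.* We use two standard estimates.

* Burkholder's inequality gives $E|\sum_{l\le m}\eta_l|^q\le C_qm^{q/2-1}\sum_{l\le m}E|\eta_l|^q$ for martingale differences $\eta_l$ and $q\ge2$.
* Kolmogorov's criterion says that a bound $E|U_t-U_s|^q\le C|t-s|^{1+\delta}$ on $[0,1]$ bounds in $L^q$ every Hölder seminorm of $U$ of order less than $\delta/q$. We apply it to linear interpolations.

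Fix $\alpha\in(2/p,1/2)$ and put $\gamma=1/2-\alpha$. Below, $C_n$ denotes $F$-measurable variables that are $O_P(1)$ and may change from line to line. The two estimates for $X$, with $q$ large, and (3) give
$$|R(u_l)-R(u_k)|\le C_nn^\gamma(l-k)^\alpha\qquad(k<l\le n).$$

The same bound holds for $r(\pi)$ and $r(\pi')$. Indeed, let $w$ be the last common ancestor and $w'$ its child in $\pi'$. Then $w'$ is visited during $(k,l]$, and
$$r(\pi)=R(u_k)-R(w')+r(w'),\qquad r(\pi')=R(u_l)-R(w')+r(w').$$
Here $r(w')\le\max_{m\le n}r(u_m)\le n^\gamma$ with high probability. If the trees differ, take for $w'$ the root of $u_l$.

Choose $A$ with $\bar\mu-Ac<0$. Lemma 4 for $\mu-Ar$ shows that, with high probability, $\mu(\pi)\le Ar(\pi)+n^\gamma$ throughout $\Pi_n$. Hence $\mu(\pi)+\mu(\pi')\le C_nn^\gamma(l-k)^\alpha$.

Burkholder's inequality gives $E[|Y(\pi)|^p\mid F]\le C_p\,\mu(\pi)^{p/2}$, and likewise for $\pi'$. Therefore
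$$E\big[|n^{-1/4}(S_l-S_k)|^p\bigm|F\big]\le C_n\Big(\frac{l-k}n\Big)^{\alpha p/2}.$$
Since $\alpha p/2>1$, Kolmogorov's criterion, applied conditionally on $F$, gives tightness. ∎

## 4. Conditioned trees

**Theorem 5** (extends [14, Theorems 2 and 4]). *Assume (H). Let $T$ have a root of any fixed type, and condition it to have $n$ vertices of type $j$. Let $n\to\infty$ through the values for which this event has positive probability. Then*
$$\big(n^{-1/2}H_{\lfloor t\#T\rfloor}\big)_{0\le t\le1}\Rightarrow\mathcal H:=\frac{2}{\sigma\sqrt{a_j}}B^{\rm ex},$$
*where $B^{\rm ex}$ is the standard Brownian excursion. For each $i$, $\Lambda_i(\lfloor t\#T\rfloor)/\#T\to a_it$ uniformly, in probability. Under (S) we have, jointly, $(n^{-1/4}S_{\lfloor t\#T\rfloor})_{0\le t\le1}\Rightarrow\Sigma G^{\mathcal H}$.*

By convention, $H$ and $S$ vanish at time $\#T$. We cut the tree at its type-$j$ vertices, as in [14, 17], and pass through a random walk bridge, as in [6].

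### Blocks

The *block* of a vertex is the tree grown from it when its strict descendants of type $j$ are not allowed to reproduce. These descendants are the *exits* of the block, and its other vertices are *inner*. Blocks carry their displacements.

Replacing column $j$ of $M$ by zeros makes the spectral radius less than $1$, by Perron–Frobenius. A block is therefore a subcritical multitype tree with finite variances. The second moments of its generation sizes decay geometrically, so its size is square integrable.

Consider a forest with all roots of type $j$, and list its type-$j$ vertices as $v_1,v_2,\dots$ in depth-first order. Their blocks are i.i.d. To rebuild the forest, graft each block onto the first free exit of the most recent block that has one. If there is none, start a new tree. The vertices $v_m$ form a one-type Galton–Watson forest, the *reduced forest*, whose offspring variable $N$ is the number of exits of a block.

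Let $\kappa_i$ be the mean number of inner vertices of type $i$ in such a block, so that $\kappa_j=1$. Counting children gives $\kappa M=\kappa+(EN-1)\mathbf 1_{\{j\}}$. Multiplying by $b$ gives $EN=1$, and hence $\kappa=a/a_j$.

Next, $b_j(N-1)$ is the sum, over inner vertices $u$, of the martingale increments $\sum_{v\text{ child of }u}b(v)-b(u)$. Their expected number is finite, so orthogonality gives
$$\hat\sigma^2:=\operatorname{Var}N=\frac{\kappa\cdot V}{b_j^2}=\frac{\sigma^2}{a_jb_j^2}.$$

### The bridge

Let $W_m=\sum_{l\le m}(N_l-1)$, where $N_l$ counts the exits of block $l$. Fix $q\ge1$. The *bridge* is the sequence of the first $n$ blocks, conditioned on $W_n=-q$. We use three classical facts about random walks.

* **Cyclic lemma** [15, §6.1]. Exactly $q$ cyclic shifts of the bridge have a walk that first hits $-q$ at time $n$, that is, form $q$ complete trees. They occur at times when $W$ is within $q$ of its minimum. Hence $q$ trees with roots of type $j$ contain $n$ vertices of type $j$ with probability $\frac qnP(W_n=-q)$. A uniform choice among these shifts gives the forest $F^n$ conditioned on this event.
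* **Gnedenko's local limit theorem.** Let $d$ be the gcd of the support of $N$, which contains $0$. Let $\phi$ be the centred normal density of variance $\hat\sigma^2$. Then $\sqrt m\,P(W_m=z)-d\,\phi(z/\sqrt m)\to0$ uniformly in $z\in-m+d\mathbb Z$.
* **Vervaat's theorem** [20]. The Brownian bridge, shifted cyclically at its almost surely unique minimum, is a standard Brownian excursion.

The local limit theorem gives
$$\sup_zP(W_m=z)\le Cm^{-1/2},\qquad P(W_n=-q)\ge C^{-1}n^{-1/2}\ \text{ for large }n\equiv q\ (\mathrm{mod}\ d).\tag{11}$$

It suffices to prove the theorem for $F^n$, with $q$ fixed. If the root of $T$ has type $j$, this is the case $q=1$. Otherwise let $N_*$ count the exits of the root block. For an event $\mathcal E$ concerning that block, (11) gives, before conditioning,
$$P(\mathcal E,\ T\text{ has }n\text{ vertices of type }j)\le Cn^{-3/2}E[N_*\mathbf 1_{\mathcal E}].$$
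The conditioning event has probability at least a constant times $n^{-3/2}$. To see this, fix a possible value $q\ge1$ of $N_*$ in each residue class mod $d$ that contains one, and use (11).

So the shape of the root block is tight under the conditioning. Given that shape, the rest of $T$ is $F^n$ with $q=N_*$. Reinserting the block adds boundedly many vertices next to the roots of $F^n$, and changes heights, positions and depth-first ranks by $O_P(1)$.

### Transfer of estimates

Cut the bridge into two halves. By (11), the law of each half has a density with respect to i.i.d. blocks that is bounded uniformly in $n$.

The block sequence of $F^n$ consists of at most three runs, each made of consecutive blocks from one half. The way the blocks of a run are grafted onto each other does not depend on the blocks outside it. Block indices increase along ancestral lines. Hence **every segment of $F^n$ splits into at most three segments, each of which occurs in the partial forest built from one half.**

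In the unconditioned forest, the first $n$ blocks lie within $\{u_0,\dots,u_{An}\}$ with probability arbitrarily close to $1$ when $A$ and $n$ are large. Indeed, $v_n$ is visited by time $2n/a_j$ with high probability, by (4). Its tree is then likely to be finished by time $An$, by (5) and because $\ell$ is unbounded.

Consequently each instance of (10) also holds with the maximum taken over all segments of $F^n$. The same argument applies to the reduced forest. The density bound also transfers two elementary properties of i.i.d. blocks with square-integrable size:

* The largest block size $\Delta$ in $F^n$ is $o_P(\sqrt n)$.
* The first $m$ blocks of $F^n$ contain $\kappa_im+o_P(n)$ inner vertices of type $i$, uniformly in $m\le n$.

### Heights and types

The rescaled walk of the bridge converges to $\hat\sigma$ times a Brownian bridge. Its finite-dimensional laws converge by the local limit theorem, and it is tight by Donsker's theorem and the density bound on each half. By Vervaat's theorem, the rescaled walk $W$ of $F^n$ converges to $\hat\sigma B^{\rm ex}$.

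Let $\hat H_m$ be the height of $v_m$ in the reduced forest of $F^n$. In that forest, $R(v_m)=W_{m-1}+O(1)$ by (3), because $W\ge-q$. Apply (10) to $r$ in the reduced forest, and to $\mathbf 1_{\{\tau=j\}}$ in $F^n$. Uniformly in $m$, we get
$$W_{m-1}=\tfrac12\hat\sigma^2\hat H_m+o_P(\sqrt n),\qquad\hat H_m=a_jb_j|v_m|+o_P(\sqrt n).$$
Set $|v_{n+1}|=0$. Since $\hat\sigma a_jb_j=\sigma\sqrt{a_j}$,
$$\big(n^{-1/2}|v_{1+\lfloor nt\rfloor}|\big)_{0\le t\le1}\Rightarrow\mathcal H.\tag{12}$$

Now take any vertex $u_k$ of $F^n$, and put $m=\Lambda_j(k)$. The descendants of a vertex form an interval in depth-first order. So the last type-$j$ ancestor of $u_k$ is an ancestor of $v_m$. Likewise the last strict type-$j$ ancestor of $v_{m+1}$, if there is one, is an ancestor of $u_k$. Thus
$$|v_{m+1}|-\Delta\le H_k\le|v_m|+\Delta.\tag{13}$$

The vertices $u_0,\dots,u_k$ are inner vertices of the first $m$ blocks. Every other inner vertex of these blocks lies in a block rooted at an ancestor of $u_k$, so there are at most $(H_k+1)\Delta=o_P(n)$ of them. Hence, uniformly in $k$,
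$$\Lambda_i(k)=\frac{a_i}{a_j}\,m+o_P(n).$$
Summing over $i$ gives $k=m/a_j+o_P(n)$, and in particular $\#F^n=n/a_j+o_P(n)$. Together with (12) and (13), this proves the assertions on heights and types.

### Positions

Assume (S). The finite-dimensional argument of Section 3 used only the convergence of the height process and (10) for $\chi$ and $\mu$. It therefore applies to $F^n$.

For tightness, first consider the unconditioned forest on a bounded time interval. For a pair of continuous functions put
$$\omega_\delta(\mathcal H,G)=\sup\Big\{|G_s-G_t|:\ \mathcal H_s+\mathcal H_t-2\min_{[s,t]}\mathcal H\le\delta\Big\}.$$
By compactness, $\omega_\delta$ is upper semicontinuous and decreases to $\omega_0$ as $\delta\downarrow0$. The snake property [11, Ch. IV] implies that $\omega_0(\mathcal H,G^{\mathcal H})=0$ almost surely. So Theorem 3 and the portmanteau theorem give, for all $A,\eta>0$,
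$$\lim_{\delta\to0}\limsup_{n\to\infty}P\Big(\max_{\pi\in\Pi_{An},\ |\pi|\le\delta\sqrt n}|Y(\pi)|>\eta n^{1/4}\Big)=0.$$

This statement concerns only segments, so it transfers to $F^n$ as above. There $S_l-S_k=Y(\pi')-Y(\pi)$, and both segments have length at most $\max_{[k,l]}H-\min_{[k,l]}H+1$. Tightness of the rescaled positions thus follows from the convergence of the rescaled heights to a continuous limit. ∎
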